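\documentclass{elsart}
\usepackage{amsmath,amssymb}
\def\Im{\mathop{\rm Im}\nolimits}
\def\dd{{\rm d}}

\begin{document}
\begin{frontmatter}

\title{Saturation of radiative neutrino decay in very strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transitions $\nu_H\to\nu_L+\gamma$ and $\nu_H\to\nu_L+e^-+e^+$ are
treated together in a field $B\gg B_{\rm cr}=m_e^2/e$, with the vacuum
polarization of the lowest Landau level summed to all orders in
$\alpha B/B_{\rm cr}$. The mass of $\nu_H$ is kept, and no regulator is
needed at the pair threshold. Two sum rules imply that the total width
has an upper bound of order $G_F^2E^5/\alpha$ which is {\em independent}
of $B$. The width saturates as $B$ grows. For a relativistic neutrino
decaying through lepton mixing, the bound lies only $6\%$ above the
saturation value. Explicit rates are derived below and above the pair
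threshold. The known rates, which grow like $B$ or $B^2$, are recovered as
limiting cases and are shown to fail once $\alpha eB$ exceeds the other
squared energy scales.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Oscillation experiments have established that neutrinos have masses and
mix. A heavier neutrino can therefore decay into a lighter one and a
photon. In vacuum the rate is proportional to $\alpha G_F^2m_H^5$ and is
further reduced by the GIM mechanism \cite{pw82}, so that the decay of the
known neutrinos is unobservably slow. A magnetic field removes both
suppressions \cite{gv92,sk95}. Fields far above
$B_{\rm cr}=m_e^2/e=4.41\times10^{13}\,$G exist in magnetars and have been
proposed for supernovae, neutron star mergers and the early Universe. It is
thus natural to ask how fast a field can make a neutrino decay.

Starting from the amplitude of Gvozdev {\it et al.\/} \cite{gv92},
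Kachelrie{\ss} and Wunner \cite{kw97} studied the rate for
$B\gg B_{\rm cr}$ on both sides of the pair threshold. They kept the photon
on the light cone and removed a non-integrable threshold singularity by
inserting a width, a prescription which they noted to be ambiguous. For a
neutrino with energy $E$ and momentum $p_\bot\gg m_H$ across the field,
their limiting rates are\footnote{We sum over the initial spin, while
ref.~\cite{kw97} averages over it and has $g_V=g_A=1$. The factor $m_e^5$
in its high-energy formula has to be read as $m_e^6$ on dimensional grounds.}
\begin{align}
 \Gamma&=\frac{\alpha G_F^2g_A^2\,p_\bot^6}{2160\pi^4E}
         \left(\frac{B}{B_{\rm cr}}\right)^2
 &&{\rm for}\quad p_\bot\ll2m_e\,, \label{kwlow}\\
 \Gamma&=\frac{\alpha G_F^2g_A^2\,(eB)^2p_\bot^2}{4\pi^4E}
 &&{\rm for}\quad p_\bot\gg2m_e\,, \label{kwhigh}
\end{align}
where $g_V$ and $g_A$ denote the neutrino--electron couplings.

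Ioannisian and Raffelt \cite{ir97} showed that eq.~(\ref{kwlow}) also
describes Cherenkov emission by a massless neutrino, as long as the
refractive index is close to one. For massless neutrinos with
$m_e^2\ll p_\bot^2\ll eB$, Gvozdev {\it et al.\/} \cite{gv97} included the
dispersion and wave-function renormalization of photons close to the
threshold, and Kuznetsov and Mikheev \cite{km97} computed pair creation at
tree level. With $G^2=G_F^2(g_V^2+g_A^2)$, their results are
\begin{equation}\label{known}
 \Gamma_{\rm res}=\frac{\alpha G^2(eB)^2p_\bot^2}{8\pi^2E}\,,\qquad
 \Gamma_{\rm tree}=\frac{G^2\,eB\,p_\bot^4}{16\pi^3E}\,.
\end{equation}
Later work added a plasma \cite{cm99}, positronium \cite{am13} and excited
Landau levels \cite{krs14}. Dobrynina {\it et al.\/} \cite{dmr14} treated a
massive neutrino at rest in a magnetized degenerate plasma, including the
photon dispersion. The subject is reviewed in ref.~\cite{book}.

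All the rates (\ref{kwlow})--(\ref{known}) grow without limit with $B$.
However, the magnetized vacuum has a further scale,
\begin{equation}\label{M}
 M^2=\frac{2\alpha}{\pi}\,eB\,,
\end{equation}
the analogue of the photon mass of two-dimensional QED \cite{sc62}. When
$M$ is comparable with the neutrino energy and not small compared with
$m_e$, the electron current induced by the neutrino is screened by its own
electric field. Photon emission and pair creation can then no longer be
computed separately.

In this Letter we include this screening to all orders. We obtain a
field-independent bound on the total width, eq.~(\ref{bound}), its
saturation value, eq.~(\ref{sat}), and explicit rates at low and high
energies, eqs.~(\ref{low}), (\ref{high}) and (\ref{photon}). To our
knowledge these results are new. That photon dispersion can weaken magnetic
catalysis was noticed for a different process in ref.~\cite{km02}. Our main
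tool, a dispersion relation along a light-like line in momentum space, goes
back to Leontovich \cite{le61} and has been applied to the energy loss of
fast particles, including neutrinos, in matter \cite{ki90}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay rate of $\nu_H\to\nu_L+\gamma$ and $\nu_H\to\nu_L+e^-+e^+$}

Let a Dirac neutrino with mass $m_H\ge0$ and momentum $p$ turn into a
massless neutrino with momentum $p'$, in a homogeneous field along the
$z$-axis and in the absence of matter. The interaction is
\begin{equation}
 \mathcal L=-\frac{G_F}{\sqrt2}\,\bar e\gamma_\mu(g_V-g_A\gamma_5)e\;j^\mu,
 \qquad j^\mu=\bar\nu_L\gamma^\mu(1-\gamma_5)\nu_H\,,
\end{equation}
with real $g_V$ and $g_A$. Decay through lepton mixing corresponds to
$g_V=g_A=|U_{eH}U_{eL}^\ast|$, and the Cherenkov process to $m_H=0$ with the
flavour-diagonal couplings. We write $q=p-p'$, $q_\pm=q_0\pm q_z$ (likewise
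for other vectors), and
\begin{equation}
\begin{gathered}
 s=q_+q_-\,,\qquad t=q_\bot^2\,,\qquad y=t-s=-q^2\,,\\
 E_\bot^2=p_\bot^2+m_H^2\,,\qquad
 \eta=\frac{g_A^2-g_V^2}{g_A^2+g_V^2}\,.
\end{gathered}
\end{equation}
By $\Gamma$ we mean the sum of the widths of the two spin states of
$\nu_H$. It bounds the width of each state, and for $m_H=0$ it is the width
of the left-handed one. Since $E\Gamma$ is invariant under boosts along the
field, we evaluate it in the frame $p_z=0$.

We assume $m_e^2,E_\bot^2\ll eB\lesssim m_\mu^2$ and make the usual
strong-field approximation. Only electrons in the lowest Landau level are
kept, the factor $\exp(-t/2eB)$ is set to one, and the irreducible
polarization is taken at one loop. The field then induces an electric
susceptibility along $z$ only, given by \cite{sh75,cm99}
\begin{equation}\label{xi}
 \xi(s)=M^2\int_{4m_e^2}^\infty\frac{\rho(\sigma)\,\dd\sigma}{\sigma-s}\,,
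 \qquad
 \rho(\sigma)=\frac{2m_e^2}{\sigma^{3/2}\sqrt{\sigma-4m_e^2}}\,,
\end{equation}
where $\int\rho\,\dd\sigma=1$. Below threshold, with $s=4m_e^2\sin^2\beta$,
\begin{equation}\label{beta}
 s\,\xi(s)=M^2\left(\frac{2\beta}{\sin2\beta}-1\right),\qquad
 \xi_0\equiv\xi(0)=\frac{\alpha}{3\pi}\frac{B}{B_{\rm cr}}\,.
\end{equation}
The function $f$ of refs.~\cite{gv92,kw97} is $\xi/\xi_0$. All statements
below refer to this approximation. We do not expand in $\xi$.

In the lowest Landau level the electron current has only $0$ and $z$
components, and the axial current is its two-dimensional dual
\cite{dmr14,book}. By current conservation, both are derivatives of one
field $P$, where $eP$ is the electric polarization along $z$. The neutrinos
act on $P$ as a source, which up to a phase is
\begin{equation}
 S=\frac{G_F}{\sqrt2}\,j\cdot V,\qquad
 V_\pm=(g_A\pm g_V)\,q_\pm\,,\qquad V_\bot=0\,.
\end{equation}
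(Reversing the field changes the sign of $g_V$, which drops out below.) In
an electric field $\mathcal E_z$ the response is
$e^2P=\xi\,(S+e\mathcal E_z)$, while Maxwell's equations give
$\mathcal E_z=eP\,s/y$. Hence $e^2P=\chi S$, with
\begin{equation}\label{chi}
 \chi=y\,\xi D=\frac{y^2D-y}{s}\,,\qquad D=\frac{1}{y-s\,\xi(s)}\,.
\end{equation}
Here $D$ is the full propagator of the photon mode which couples to the
electrons. The golden rule now gives the total width,
\begin{equation}\label{rate}
 \Gamma=\frac{G_F^2}{32\pi^3e^2E}\int_{q_0>0}\frac{\dd^3p'}{E'}\,
        L\,\Im\chi\,,\qquad L=\sum_{\rm spins}|j\cdot V|^2 .
\end{equation}
The pole of $D$ below threshold describes photon emission. Its residue
reproduces the amplitude and the wave-function factor of ref.~\cite{cm99}
at zero temperature and density. On the cut $s>4m_e^2$ one has
$\Im\chi=|yD|^2\Im\xi$. This is the integrand for pair creation of
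ref.~\cite{km97}, multiplied by the screening factor $|yD|^2$.

The spin sum is
\begin{equation}
\begin{split}
 L&=8\left[2(pV)(p'V)-V^2(pp')\right]\\
  &=4\left[p_+p'_+V_-^2+p_-p'_-V_+^2
        +2\,\vec p_\bot\!\cdot\vec p^{\,\prime}_\bot V_+V_-\right].
\end{split}
\end{equation}
Everything else in eq.~(\ref{rate}) is even in $p'_z$, so we may replace
\begin{equation}\label{Lsym}
 G_F^2L\to4G^2\left[p_+p'_+q_-^2+p_-p'_-q_+^2
        +2\eta s\,\vec p_\bot\!\cdot\vec p^{\,\prime}_\bot\right].
\end{equation}
In intermediate steps we use units with $E_\bot=1$, and we measure rates in
units of
\begin{equation}\label{G0}
 \Gamma_0=\frac{G^2E_\bot^6}{24\pi^2\alpha\,E}\,.
\end{equation}

We first integrate over the energy $\lambda$ of the final neutrino at fixed
direction. Let $c$ be the cosine of its polar angle and $\varphi$ its
azimuth relative to $\vec p_\bot$. By symmetry it suffices to take $0<c<1$.
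Then
\begin{equation}\label{ray}
 q_\pm=1-\lambda(1\pm c)\,,\qquad y=2a\lambda-m_H^2=t_\pm-\kappa_\pm q_\pm\,,
\end{equation}
where
\begin{equation}
 a=1-p_\bot\sqrt{1-c^2}\cos\varphi\,,\qquad
 \kappa_\pm=\frac{2a}{1\pm c}\,,\qquad t_\pm=\kappa_\pm-m_H^2\,.
\end{equation}
The number $t_\pm$ is the value of $q_\bot^2$ at $q_\pm=0$. It is therefore
positive, apart from at most one direction, which we may ignore. In the
interval $q_+\le0\le q_-$ we have $s\le0$ and $y-s\xi>0$, so that
$\Im\chi=0$. We call this interval the gap. The physical range is
$0<q_+\le q_-\le1$. Equation (\ref{rate}) becomes
\begin{equation}\label{master}
 \frac{\Gamma}{\Gamma_0}=3\int_0^1\frac{\dd c}{1+c}
   \left\langle\int_{0<q_+\le1}w\,\dd\nu\right\rangle,\qquad
 \dd\nu=\frac1\pi\Im(q_-\chi)\,\dd q_+\,,
\end{equation}
where the bracket is the average over $\varphi$ and
\begin{equation}\label{w}
 w=\lambda^2\left[(1-c)\frac{q_+^2}{q_-}+(1+c)q_-
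     +2\eta p_\bot\sqrt{1-c^2}\,q_+\cos\varphi\right].
\end{equation}
Note that $0\le w\le4$, and that $B$ and $m_e$ enter only through $\nu$.

To control $\nu$ we use Herglotz functions, i.e.\ functions $h(x)$ which are
analytic and have $\Im h\ge0$ for $\Im x>0$. Sums of such functions are
again of this type, and so is $-1/h$. Each has a positive spectral measure
$\dd\mu=\pi^{-1}\Im h(x+i0)\,\dd x$. We need three standard consequences of
their integral representation \cite{do74}:
\begin{itemize}
\item[(i)] If $h$ is real and analytic near $0$, then
 $\int\dd\mu/x^2\le h'(0)$.
\item[(ii)] If $xh(x)\to-A$ for $x\to i\infty$, then $\int\dd\mu=A$.
\item[(iii)] If $h_n\to h$ pointwise for $\Im x>0$, then
 $\int\phi\,\dd\mu_n\to\int\phi\,\dd\mu$ for all continuous $\phi$ of
 compact support.
\end{itemize}

Continue eq.~(\ref{ray}) to $\Im\lambda<0$. Both $q_+$ and $q_-$ then lie in
the upper half-plane, and the boundary values are the retarded ones. The
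functions
\begin{equation}
 -\frac{y}{q_\pm}=\kappa_\pm-\frac{t_\pm}{q_\pm}\,,\qquad
 q_\mp\xi=M^2\int\frac{\rho\,\dd\sigma}{\sigma/q_\mp-q_\pm}
\end{equation}
have positive imaginary parts. Since
\begin{equation}
 -\frac{1}{q_\pm D}=-\frac{y}{q_\pm}+q_\mp\xi\,,\qquad
 -\frac{1}{q_-\chi}=-\frac{1}{q_-\xi}+\frac{q_+}{y}\,,
\end{equation}
it follows that $q_+D$, $q_-D$ and
\begin{equation}\label{X}
 q_-\chi=\frac{y}{q_+}\,\frac{s\xi}{y-s\xi}
\end{equation}
are Herglotz functions of $q_+$, or equivalently of $q_-$.

For $q_+\to i\infty$ we have $s\xi\to-M^2$. By (ii), the total mass of $\nu$
on the real line is
\begin{equation}\label{mass}
 \int\dd\nu=M^2 .
\end{equation}
The rate (\ref{master}) is therefore finite at all energies, and no width
has to be inserted at the threshold. Next, the derivative of $q_\pm D$ with
respect to $q_\pm$ at $q_\pm=0$ is $1/t_\pm$, whatever the value of $B$.
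By eq.~(\ref{chi}), $\dd\nu=y^2\Im D\,\dd q_+/(\pi q_+)$. Thus (i), restricted
to the physical range, gives the two sum rules
\begin{equation}\label{sum}
 \int\frac{\dd\nu}{y^2}\le\frac1{t_+}\,,\qquad
 \int\frac{q_+}{q_-}\,\frac{\dd\nu}{y^2}\le\frac{1+c}{(1-c)\,t_-}\,.
\end{equation}

We use the first for space-like transfers, $y>0$. The ratio $y/\lambda$ does
not decrease with $\lambda$, and $\lambda\le1/(1+c)$, so that
$y\le(1+c)\lambda t_+$. Together with $t_+\le\kappa_+$ this yields
\begin{equation}\label{space}
 \int_{y>0}w\,\dd\nu\le\frac{\max(wy^2)}{t_+}\le2a(1+c)\max(\lambda^2w)\,.
\end{equation}
From $q_+\le q_-$ we find
\begin{equation}
 \lambda^2w\le2\lambda^4\left[1-(1-c^2)\lambda\right]
   +2\max(\eta\cos\varphi,0)\,\lambda^4\left[1-(1+c)\lambda\right].
\end{equation}
The function $\lambda^4(1-b\lambda)$ increases up to $\lambda=4/(5b)$, where
it equals $N/b^4$ with $N=4^4/5^5$. For $c\ge1/5$ the first term is
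therefore largest at the endpoint $\lambda=1/(1+c)$. We also have
$\langle a\rangle=1$ and
$\langle a\max(\eta\cos\varphi,0)\rangle\le|\eta|(1/\pi+1/4)$. The
space-like part of $\Gamma/\Gamma_0$ is thus at most
\begin{equation}
 12\int_{1/5}^1\frac{c\,\dd c}{(1+c)^4}
 +12N\int_0^{1/5}\frac{\dd c}{(1-c^2)^4}
 +12N|\eta|\Big(\frac1\pi+\frac14\Big)\int_0^1\frac{\dd c}{(1+c)^4}\,.
\end{equation}
The first term equals $23/27$, the second is less than $0.208$, and the
third is at most $0.17|\eta|$.

For time-like transfers, $y<0$, we use the second sum rule. Here
$|y|\le\kappa_+q_+$ by eq.~(\ref{ray}). Moreover
$wq_-\le2(1+|\eta|)\lambda^2$ and
$\lambda^2|y|=\lambda^2(m_H^2-2a\lambda)\le m_H^6/(27a^2)$. Consequently
\begin{equation}\label{time}
 \int_{y<0}w\,\dd\nu\le\frac{1+c}{(1-c)\,t_-}\max\frac{wq_-y^2}{q_+}
 \le\frac{4(1+|\eta|)\,m_H^6}{27\,a\,(1-c)\,t_-}\,.
\end{equation}
Now $(1-c)t_-\ge(1-p_\bot)^2+m_H^2c$ and $\langle1/a\rangle\le1/m_H$. The
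remaining integral is
\begin{equation}
 \int_0^1\frac{m_H^2\,\dd c}{(1-p_\bot)^2+m_H^2c}=\ln\frac{2}{1-p_\bot}
 \le\ln\frac4{m_H^2}\,.
\end{equation}
Adding the two parts, we obtain for {\em all} values of $M$ and $m_e$
\begin{equation}\label{bound}
 \Gamma\le\left[1.06+0.17|\eta|+\frac49(1+|\eta|)\frac{m_H^3}{E_\bot^3}
   \ln\frac{4E_\bot^2}{m_H^2}\right]\frac{G^2E_\bot^6}{24\pi^2\alpha\,E}\,.
\end{equation}
The bracket increases with $m_H/E_\bot$. It is always less than $2.5$, and
for lepton mixing ($\eta=0$) less than $1.68$. The proof used only that
$\rho$ is positive, integrable and zero near $\sigma=0$. The bound therefore
survives if $q_\bot$-independent positronium poles are added to
eq.~(\ref{xi}).

To see that the bound is nearly attained, let $M\to\infty$. Then
eq.~(\ref{X}) tends to $\kappa_+-t_+/q_+$, whose spectral measure is a
point mass $t_+$ at $q_+=0$. Although this point is the edge of the physical
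range, it counts fully. Indeed, $\nu$ vanishes in the gap for all $M$ and
$m_e>0$, and $w$ vanishes at $q_+=1$. We may therefore continue $w$ to zero
continuously inside the gap and apply (iii). Equations (\ref{space}) and
(\ref{time}) provide an integrable majorant for the angular integration.

At $q_+=0$ we have $w=2c/(1+c)^2$, and $\vec k=\vec p^{\,\prime}_\bot$
satisfies $k^2=(1-c)/(1+c)$. A point mass $W(t_+)$ at $q_+=0$ hence
contributes
\begin{equation}\label{atom}
 I[W]=\frac32\int_0^1\dd k^2\,(1-k^2)
   \left\langle W\big(|\vec p_\bot-\vec k|^2\big)\right\rangle
\end{equation}
to $\Gamma/\Gamma_0$. For $W(t)=t$ the average is $p_\bot^2+k^2$, and we
find
\begin{equation}\label{sat}
 \Gamma\to\Gamma_\infty=
 \frac{G^2E_\bot^4\,(4p_\bot^2+m_H^2)}{96\pi^2\alpha\,E}
 \qquad{\rm for}\quad M\gg E_\bot,\,m_e\,.
\end{equation}
Both $B$ and $m_e$ have dropped out. For $m_H\ll p_\bot$ we have
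$\Gamma_\infty=\Gamma_0$, so the constant $1.06$ in eq.~(\ref{bound}) cannot
be lowered below $1$.

We now turn to low and high energies at arbitrary $M$. Here it is convenient
to use $u=q_-$ and $\vec k$ as variables. Then
$\dd^3p'/E'=\dd u\,\dd^2k/(1-u)$ and $s=u[1-k^2/(1-u)]$. The first two terms
of eq.~(\ref{Lsym}) contribute equally, so that
\begin{equation}\label{lc}
 \frac{\Gamma}{\Gamma_0}=\frac{3}{2\pi^2}\int_0^1\dd u\int_{s>0}\dd^2k
 \left[\frac{s^2}{u^2}+\frac{\eta s\,\vec p_\bot\!\cdot\vec k}{1-u}\right]
 \Im\chi\,.
\end{equation}

For $E_\bot\ll2m_e$ only photons are emitted. Since $s\le E_\bot^2$, we may
set $\xi=\xi_0$, and $\Im\chi=\pi\xi_0^2\,s\,\delta(t-(1+\xi_0)s)$.
Substitute $u=v/n$ with $n=1+\xi_0(1-v)$. The $\delta$-function puts
$\vec k$ on a circle with centre $(1-v)\vec p_\bot$. The distance $d$ of
this centre from $\vec p_\bot$ and the radius $R$ are given by
\begin{equation}
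 d=vp_\bot\,,\qquad R^2=v(1-v)\left[\frac{1+\xi_0}{n}-p_\bot^2\right].
\end{equation}
The $\vec k$-integral equals $\pi(1-v)$ times the average over this circle,
on which $t=d^2+R^2-2dR\cos\psi$ and
$\vec p_\bot\!\cdot\vec k=(1-v)p_\bot^2+p_\bot R\cos\psi$. Using
$\dd u=(1+\xi_0)\,\dd v/n^2$ and $1-u=(1+\xi_0)(1-v)/n$, we obtain
\begin{equation}\label{low}
\begin{split}
 \frac{\Gamma}{\Gamma_0}={}&\frac32\left(\frac{\xi_0}{1+\xi_0}\right)^2
 \int_0^1\dd v\,\bigg\{\frac{1-v}{v^2}\left(d^6+9d^4R^2+9d^2R^4+R^6\right)\\
 &+\frac{\eta p_\bot^2}{n}\left[(1-v)(d^4+4d^2R^2+R^4)
      -2vR^2(d^2+R^2)\right]\bigg\}.
\end{split}
\end{equation}
For $m_H\to0$ and $\xi_0\ll1$ this is $(1+\eta)\xi_0^2/20$, which is
eq.~(\ref{kwlow}). For $\xi_0\gg1$ it is eq.~(\ref{sat}). The $B^2$ law thus
ends at $\xi_0\sim1$, i.e.\ at $B\sim6\times10^{16}\,$G.

For $E_\bot\gg2m_e$ we let $m_e\to0$, at first with $M$ fixed. Then
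$s\xi\to-M^2$ off the positive $s$-axis, and
\begin{equation}
 q_-\chi\to-\frac{M^2\,y}{q_+\,(y+M^2)}\,.
\end{equation}
We apply (iii) as before, now with the majorant provided by
eq.~(\ref{mass}). The limiting measure consists of two point masses.

The first lies at $q_+=0$ and has $W(t)=M^2-M^4/(t+M^2)$. By
eq.~(\ref{atom}) it contributes $\frac34M^2-\frac32M^4J$, where
\begin{equation}\label{J}
\begin{split}
 J&=\int_0^1\frac{(1-k^2)\,\dd k^2}{\sqrt{(k^2+M^2-p_\bot^2)^2+4p_\bot^2M^2}}\\
  &=C\ln\frac{C+Q}{2M^2}-Q+p_\bot^2+M^2 ,
\end{split}
\end{equation}
with $C=m_H^2+M^2$ and $Q=(C^2+4p_\bot^2M^2)^{1/2}$.

The second lies at $q^2=M^2$, where $\Im\chi=\pi(M^4/s)\,\delta(y+M^2)$. It
is a narrow resonance in the pair channel, namely the photon above
threshold. Since $y=|\vec k-(1-u)\vec p_\bot|^2/(1-u)-um_H^2$, it is
reached only for $u>r\equiv M^2/m_H^2$. The $\vec k$-integral in
eq.~(\ref{lc}) is $\pi(1-u)$ times an average over a circle. On this circle
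$s$ averages to $uC+u^2(p_\bot^2-m_H^2)$, and $\vec p_\bot\!\cdot\vec k$ to
$(1-u)p_\bot^2$. The contribution is $\frac32M^4K$, where $K=0$ for
$m_H\le M$ and otherwise
\begin{equation}\label{K}
\begin{split}
 K&=\int_r^1\dd u\,(1-u)\left[\frac Cu-m_H^2+(1+\eta)p_\bot^2\right]\\
  &=\frac{1+\eta}{2}\,p_\bot^2(1-r)^2
   +m_H^2\left[(1+r)\ln\frac1r-\frac{(1-r)(3+r)}{2}\right].
\end{split}
\end{equation}
Restoring $E_\bot$, we arrive at the total width in closed form,
\begin{equation}\label{high}
 \Gamma=\frac{G^2\,eB}{16\pi^3E}\left[E_\bot^4-2M^2(J-K)\right]
 \qquad{\rm for}\quad E_\bot\gg2m_e\,.
\end{equation}

At fixed $m_H/E_\bot$, the relative error of eq.~(\ref{high}) tends to zero
with $m_e/E_\bot$ {\em uniformly} in $M$. To prove this it suffices to
consider sequences $m_e\to0$ along which $M$ converges in $[0,\infty]$. A
finite nonzero limit is covered by the argument just given. For
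$M\to\infty$ both sides tend to $\Gamma_\infty$. For $M\to0$ we have
$q_-\chi/M^2\to-1/q_+$, and both sides, divided by $M^2$, tend to
$\frac34\Gamma_0$.

The rate $\Gamma_\gamma$ for the emission of a stable photon can also be
given separately. Below threshold, $y-s\xi$ decreases with $q_+$ from $t_+$
to $-\infty$. Hence there is exactly one pole for each direction of
$\nu_L$. It has $y>0$, so it lies in the physical range, and by
eq.~(\ref{X}) its mass in $\nu$ is
\begin{equation}\label{pole}
 \nu_\gamma=\frac{y^2}{q_+\left[\kappa_++\dd(s\xi)/\dd q_+\right]}\,.
\end{equation}
Inserted into eq.~(\ref{master}), this gives $\Gamma_\gamma$ at any energy.
For $m_e\ll M,E_\bot$ the pole moves to $q_+=0$, and
$\nu_\gamma\to t_+^2/[s\,\dd(s\xi)/\dd s]$ with $s\xi=t_+$. As
$\nu_\gamma\le M^2$, the limit may be taken under the integral. With
eq.~(\ref{beta}) we find
\begin{equation}\label{photon}
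 \Gamma_\gamma=\Gamma_0\,I[W_\gamma]\,,\qquad
 W_\gamma(t)=M^2\,\frac{(2\beta-\sin2\beta)^2\cot\beta}
                       {\sin2\beta-2\beta\cos2\beta}\,,
\end{equation}
where $\beta\in(0,\pi/2)$ solves $2\beta/\sin2\beta=1+t/M^2$. For $t\ll M^2$
we have $W_\gamma\simeq t$, so in the saturated regime photons carry the
whole width. For $t\gg M^2$ we have $W_\gamma\simeq\pi^2M^4/(2t)$. For
$m_H=0$ and $p_\bot\gg M$ this gives
$\Gamma_\gamma=\frac34\pi^2(M/p_\bot)^4\,\Gamma_0$, which is
$\Gamma_{\rm res}$ of eq.~(\ref{known}).

Let us compare eq.~(\ref{high}) with the other known rates. The $K$-term
tends to eq.~(\ref{kwhigh}) for $M\ll m_H\ll p_\bot$. The high-energy rate
of ref.~\cite{kw97} thus describes the resonance alone, and this channel
closes at $M=m_H$. For $p_\bot=0$ the $K$-term agrees with eqs.~(A1) and
(A2) of ref.~\cite{dmr14} at zero temperature and Fermi velocity one, where
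the plasma has the same susceptibility $-M^2/s$.

For $m_H=0$, eq.~(\ref{high}) reads $\Gamma=\Gamma_{\rm tree}F(z)$, with
$z=4p_\bot^2/M^2$ and
\begin{equation}\label{F}
 F(z)=1-\frac8z+\frac{32}{z^2}
   \left[\sqrt{1+z}-1-\ln\frac{1+\sqrt{1+z}}{2}\right].
\end{equation}
This function behaves as $z/3$ for small $z$ and as $1-8/z$ for large $z$.
Since $J>0$, it is always less than one. Photons and pairs together are
therefore produced more slowly than pairs alone at tree level. Adding the
two rates (\ref{known}) would instead give $1+4\pi^2/z$, whose correction
has the wrong sign. As an example take $B=10^{18}\,$G, for which
$M=5.2\,$MeV and $\sqrt{eB}=77\,$MeV. At $p_\bot=2M$ and $p_\bot=M$ the
conditions $m_e^2\ll p_\bot^2\ll eB$ are well satisfied, and $F=0.77$ and
$0.51$. The sum of the rates (\ref{known}) exceeds eq.~(\ref{high}) at these
two points by factors of $4.5$ and $21$.

Finally, eq.~(\ref{bound}) limits the lifetime $\tau=2/\Gamma$ of an
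unpolarized neutrino against these two decays. For lepton mixing, using
$E_\bot\le E$, we obtain
\begin{equation}\label{tau}
 \tau>\frac{4.9\ {\rm s}}{|U_{eH}U_{eL}^\ast|^2}
      \left(\frac{1\ {\rm MeV}}{E}\right)^5
\end{equation}
for any mass, direction and field strength in the regime considered. An
application to the early Universe, as envisaged in ref.~\cite{kw97}, would
in addition require the response of the thermal plasma, which we have not
included.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}

We have derived the width of a neutrino against photon emission and pair
creation in a very strong magnetic field, to all orders in the one-loop
polarization of the lowest Landau level and for arbitrary $m_H/p_\bot$. The
width is finite at the pair threshold. The rates (\ref{low}), (\ref{high})
and (\ref{photon}) contain the earlier strong-field results
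(\ref{kwlow})--(\ref{known}) as limits and extend them to the regime where
screening dominates. In this regime magnetic catalysis comes to an end: the
width obeys the field-independent bound (\ref{bound}) and, for a
relativistic neutrino, saturates at
$G_F^2(g_V^2+g_A^2)\,p_\bot^6/(24\pi^2\alpha E)$.

\begin{thebibliography}{99}

\bibitem{pw82} P.B. Pal and L. Wolfenstein, Phys. Rev. D 25 (1982) 766.

\bibitem{gv92} A.A. Gvozdev, N.V. Mikheev and L.A. Vassilevskaya,
Phys. Lett. B 289 (1992) 103; Phys. Rev. D 54 (1996) 5674.

\bibitem{sk95} V.V. Skobelev, JETP 81 (1995) 1.

\bibitem{kw97} M. Kachelrie{\ss} and G. Wunner, Phys. Lett. B 390 (1997)
263, hep-ph/9610439.

\bibitem{ir97} A.N. Ioannisian and G.G. Raffelt, Phys. Rev. D 55 (1997)
7038, hep-ph/9612285.

\bibitem{gv97} A.A. Gvozdev, N.V. Mikheev and L.A. Vassilevskaya,
Phys. Lett. B 410 (1997) 211, hep-ph/9702285.

\bibitem{km97} A.V. Kuznetsov and N.V. Mikheev, Phys. Lett. B 394 (1997)
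123, hep-ph/9612312.

\bibitem{cm99} M.V. Chistyakov and N.V. Mikheev, Phys. Lett. B 467 (1999)
232, hep-ph/9907345.

\bibitem{am13} R.A. Anikin and N.V. Mikheev, Phys. At. Nucl. 76 (2013).

\bibitem{krs14} A.V. Kuznetsov, D.A. Rumyantsev and V.N. Savin,
arXiv:1406.3904.

\bibitem{dmr14} A.A. Dobrynina, N.V. Mikheev and G.G. Raffelt,
Phys. Rev. D 90 (2014) 113015, arXiv:1410.7915.

\bibitem{book} A. Kuznetsov and N. Mikheev, Electroweak Processes in
External Active Media, Springer Tracts Mod. Phys. 252 (2013).

\bibitem{sc62} J. Schwinger, Phys. Rev. 128 (1962) 2425.

\bibitem{km02} A.V. Kuznetsov and N.V. Mikheev, JETP Lett. 75 (2002) 441.

\bibitem{le61} M.A. Leontovich, Sov. Phys. JETP 13 (1961) 634.

\bibitem{ki90} D.A. Kirzhnits, V.V. Losyakov and V.A. Chechin,
Sov. Phys. JETP 70 (1990) 609; M.H. Thoma, hep-ph/0004146.

\bibitem{sh75} A.E. Shabad, Ann. Phys. (N.Y.) 90 (1975) 166.

\bibitem{do74} W.F. Donoghue, Monotone Matrix Functions and Analytic
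Continuation (Springer, Berlin, 1974).

\end{thebibliography}

\end{document}
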